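\documentclass[12pt]{article}
\usepackage{a4wide,amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand\Cb{\mathbb{C}}
\newcommand\Zb{\mathbb{Z}}
\newcommand\Ac{\mathcal{A}}
\newcommand\Vc{\mathcal{V}}
\newcommand\Wc{\mathcal{W}}
\newcommand\one{\mathbf{1}}
\newcommand\eps{\varepsilon}
\newcommand\mf{\mathfrak}
\newcommand\s{\mathfrak{s}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\begin{center}
\LARGE A logarithmic vertex operator algebra\\ without simple extensions
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The standard examples of $C_2$-cofinite, non-rational vertex operator algebras are conformal subalgebras of rational ones, usually of lattice theories with a background charge. We show that this is not a general feature. The integer-weight part $\Vc$ of the simple minimal W-algebra of $\mf{so}_8$ at level one is simple, self-dual, $C_2$-cofinite, of CFT type and non-rational, and it has no proper simple conformal extension at all.

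The obstruction persists when rational degrees of freedom are added: the tensor product of $\Vc$ with a simple regular vertex operator algebra never has a regular conformal extension. The proof compares the currents that an extension would have to contain with the growth of the characters.
\end{abstract}

\tableofcontents

\section{Introduction}

Take a positive definite even lattice $L$ and equip its vertex algebra $V_L$ with the conformal vector
\begin{equation}
 \omega=\omega_{\mathrm{std}}+\partial p\ ,\qquad p\in L^*\ .
\end{equation}
The background charge $p$ changes the grading and the central charge, but the theory remains rational \cite{DM3}. Its conformal subalgebras need not be. The triplet algebras \cite{AdM}, the even part of the symplectic fermions \cite{Abe} and the Feigin--Tipunin algebras \cite{FT} all arise as kernels of screening operators in such a theory. The embedding is also a principal tool for computing their representation categories, see \cite{CLR}.

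Following \cite{CG}, call a vertex operator algebra \emph{strongly finite} if it is simple, self-dual, $C_2$-cofinite and of CFT type. The examples lead to the question:
\begin{quote}
Is every strongly finite vertex operator algebra a conformal subalgebra of a rational one, at least after tensoring with a rational theory?
\end{quote}
On the level of tensor categories one asks whether every non-semisimple modular category is Witt equivalent to a semisimple one \cite{LW,SY}. Ostrik and Utiralova \cite{OU} answered this in the negative. They used tilting modules of type $G_2$ to construct a non-semisimple category which is completely anisotropic, the categorical counterpart of having no extensions. Their construction does not provide a vertex operator algebra, and I know of no published example with the corresponding property. This paper gives one.

\subsection{The example}

Let $\Wc=\Wc_1(\mf{so}_8,f_\theta)$ be the simple minimal W-algebra of $\mf{so}_8$ at level one. It has central charge zero and is generated by nine currents, eight bosonic fields of weight $\frac32$ and the stress tensor. Write $\Vc=\bigoplus_{n\in\Zb}\Wc_n$ for its even part.

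\begin{theorem}\label{thm:main}
\begin{enumerate}
\item[(i)] $\Vc$ is strongly finite and not rational.
\item[(ii)] Every simple $\frac12\Zb$-graded conformal extension of $\Wc$ equals $\Wc$. Every simple $\Zb$-graded conformal extension of $\Vc$ equals $\Vc$.
\item[(iii)] Let $R$ be a simple regular vertex operator algebra. Then $\Vc\otimes R$ is not a conformal subalgebra of any rational $C_2$-cofinite vertex operator algebra.
\end{enumerate}
\end{theorem}

The extensions are not assumed to be self-dual or of CFT type, and they may have negative weights. This generality is needed, since a background charge can produce each of these phenomena. A rational vertex operator algebra is a direct sum of simple rational ones, so (i) and (ii) already show that $\Vc$ has no rational conformal extension. In particular, it is not a kernel of screening operators in a rational theory.

Arakawa and Moreau \cite{AM} proved that $\Wc$ is $C_2$-cofinite. Its non-rationality was conjectured in \cite{ACK} and has been proved, for all non-negative integer levels in type $D$, in \cite{LogD}. Another $C_2$-cofinite non-rational W-algebra of $\mf{so}_8$ is studied in \cite{AV}. The new statements are (ii) and (iii). They concern vertex operator algebras only: the tensor category of $\Vc$ is not determined here, nor is it compared to the categories of \cite{OU}.

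\subsection{Currents in an extension}

In Section \ref{sec:rep} we restrict the possible highest weights of $\Wc$-modules and show that the characters grow with effective central charge at most $\frac{54}7$. The currents of $\Wc$ use up $\frac{27}5$ of this. Section \ref{sec:low} shows that the remainder leaves little room for further currents in an extension. The use of integrability and of the effective central charge to constrain weight-one fields goes back to Dong and Mason \cite{DM1,DM2}, and a comparison of growth for W-algebras appears in \cite{ACK}.

The main step, in Section \ref{sec:max}, is to exclude a background charge, that is, a current $p$ for which $L_1p$ is not nilpotent. Applying the weight-$\frac32$ generators to $p$ gives fields of weight $\frac12$, and applying them once more gives new currents. The Gram matrix of these currents has a symmetry which none of the current algebras allowed by the growth bound can accommodate. Once the background charge is excluded, (ii) follows quickly. In Section \ref{sec:rat} we combine (ii) with the modular transformation of the vacuum character to obtain (iii). Two auxiliary proofs are given in the appendix.

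\section{The W-algebra and its representations}\label{sec:rep}

\subsection{Generators}

We use the following conventions.
\begin{itemize}
\item Vertex algebras are complex and purely even, also when they contain fields of half-integer weight. We write $Y(a,z)=\sum a_{(n)}z^{-n-1}$.
\item On a vertex operator algebra, and on a \emph{module}, $L_0$ is diagonalisable with finite-dimensional eigenspaces and is bounded below. Vertex operator algebras are $\Zb$-graded unless called $\frac12\Zb$-graded.
\item A \emph{conformal extension} is an inclusion preserving the conformal vector.
\item \emph{Regular} means that every weak module is a direct sum of irreducible modules. This implies rationality and $C_2$-cofiniteness \cite{Li3}.
\end{itemize}
If $U$ is simple and $0\ne v\in U$, then the vectors $u_{(n)}v$ span $U$. Hence for an involution of $U$ the eigenspace $U^+$ is a simple algebra, and $U^-$ is zero or an irreducible $U^+$-module.

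Let $\s=\s_1\oplus\s_2\oplus\s_3$ with $\s_i\cong\mf{sl}_2$. Denote the standard basis of $\s_i$ by $e_i,h_i,f_i$ and the span of the $h_i$ by $\mf h$. The $\s$-module $F=\Cb^2\otimes\Cb^2\otimes\Cb^2$ has an invariant symplectic form $\langle-,-\rangle$.

By \cite{KW,AKMPP}, $\Wc$ is strongly generated by $\omega$, by primary currents for $\s$ at level $(3,3,3)$, and by fields $G^u$, $u\in F$, of weight $\frac32$ which are primary for $\omega$ and for the currents. If $\Ac$ is the subalgebra generated by the currents, then
\begin{equation}\label{eq:GG}
 G^u_{(0)}G^v\in\kappa\langle u,v\rangle\,\omega+\Ac\ ,\qquad
 G^u_{(1)}G^v\in\Ac\ ,\qquad
 G^u_{(2)}G^v=\kappa'\langle u,v\rangle\one\ ,
\end{equation}
with $\kappa,\kappa'\neq0$. The vectors $(e_i)_{(-1)}^4\one$ are annihilated by all weight-lowering modes of the generators, so they vanish in $\Wc$. Thus $\Ac=L_3(\mf{sl}_2)^{\otimes3}$, and every weak $\Wc$-module is a direct sum of integrable highest weight modules of $\hat\s$. Consequently, for a module with real weights there is a constant $C$ such that the joint eigenvalues $(t,j_1,j_2,j_3)$ of $(L_0,h_1,h_2,h_3)$ satisfy
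\begin{equation}\label{eq:parabola}
 t\ \ge\ \tfrac1{12}|j|^2-C\ .
\end{equation}

The even part $\Vc$ is simple and of CFT type. It is self-dual because $L_1\Vc_1=0$ \cite{Li1}. The next lemma shows that it is strongly finite.

\begin{lemma}\label{lem:C2}
$\Vc$ is $C_2$-cofinite.
\end{lemma}

For orbifolds of $\Zb$-graded algebras of CFT type this is a theorem of Miyamoto \cite{Mi2}, see also \cite{Ri}. Since $\Wc$ is $\frac12\Zb$-graded, a direct proof is given in Appendix \ref{app:C2}.

\subsection{Highest weights}

Let $\theta$ be the highest root of $\mf{so}_8$ and let $\gamma_1,\gamma_2,\gamma_3$ be the outer simple roots. These four roots are mutually orthogonal, and the central simple root is $\beta=\frac12(\theta-\gamma_1-\gamma_2-\gamma_3)$. For a weight $\lambda$ of $\widehat{\mf{so}}_8$ of level one, with finite part $\bar\lambda$, put $x=\bar\lambda+\rho$ and
\begin{equation}\label{eq:coord}
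 a_i=(x,\gamma_i)\ ,\qquad b=7-(x,\theta)=(\lambda+\hat\rho,\alpha_0)\ ,\qquad
 \Delta=\frac{b^2+|a|^2-7}{28}\ .
\end{equation}
We abbreviate $s=a_1+a_2+a_3$. For $x=\rho$ one has $a=(1,1,1)$ and $b=2$. Note that $\Delta=\frac1{14}(\bar\lambda,\bar\lambda+2\rho)-\frac12(\bar\lambda,\theta)$.

We say that a highest weight vector has \emph{type} $(\Delta;a)$ if $L_0$ acts on it by $\Delta$ and $h_i$ by $a_i-1$. The following facts about the Drinfeld--Sokolov functor $H$, from category $\mathcal O$ at level one to modules of the universal W-algebra, are proved in \cite{KW,Ar}. The functor $H$ is exact. It takes the Verma module $M(\lambda)$ to the Verma module of type $(\Delta;a)$. It takes the irreducible module $L(\lambda)$ to zero if $b\in\Zb_{>0}$, and otherwise to the irreducible module of that type. Every irreducible highest weight module arises in this way. Finally, if $\ch L(\lambda)=\sum_\mu c_\mu\ch M(\mu)$, then
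\begin{equation}\label{eq:numerator}
 D\cdot\tr_{H(L(\lambda))}q^{L_0}z^h=\sum_\mu c_\mu\, q^{\Delta(\mu)}z^{a(\mu)}\ .
\end{equation}
Here $z^a=z_1^{a_1}z_2^{a_2}z_3^{a_3}$ and
\begin{equation*}
 D=\prod_i(z_i-z_i^{-1})\prod_{n\ge1}\Big[(1-q^n)^4\prod_i(1-q^nz_i^2)(1-q^nz_i^{-2})
 \prod_{\sigma\in\{\pm1\}^3}(1-q^{n-\frac12}z^\sigma)\Big]\ .
\end{equation*}

\begin{lemma}\label{lem:hw}
Let $H(L(\lambda))$ be an irreducible $\Wc$-module. Then $a_i\in\{1,2,3,4\}$ and
\[
 b=\pm(2m+s-7)\quad\text{for an integer $m$ with }1\le m\le5-\max_i a_i\ .
\]
In particular, $\lambda$ is integral, $b+s$ is odd and $\Delta\in\frac1{14}\Zb$.
\end{lemma}

\begin{proof}
The condition on $a_i$ is integrability. Assign to a mode which shifts $(L_0,h)$ by $(t,j)$ the degree $6t-j_1-j_2-j_3$. Let $G^\pm$ correspond to the highest and the lowest weight vector of $F$. All creation modes, including the $(f_i)_{(0)}$, have positive degree, except for $G^+_{(0)}$, which has degree zero. All annihilation modes have negative degree, except for $G^-_{(1)}$. Hence, if $v$ is the highest weight vector, the degree zero part of the Verma module has basis $v_r=(G^+_{(0)})^rv$, $r\ge0$. Each $v_r$ is a highest weight vector for $\hat\s$.

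By integrability, $v_r$ vanishes in the irreducible quotient once $r+\max a_i>4$. Let $m$ be the least $r$ for which it vanishes. Then $G^-_{(1)}v_m$ is a multiple of $v_{m-1}$ lying in the maximal submodule, so it is zero. Thus $v_m$ is singular. By exactness, $M(\lambda)$ has a composition factor $L(\mu)$ with $\Delta(\mu)=\Delta+\frac m2$ and $a_i(\mu)=a_i+m$.

By the Kac--Kazhdan theorem \cite{KK}, $\mu+\hat\rho$ is obtained from $\lambda+\hat\rho$ by a chain of reflections, each of which subtracts a positive multiple of a positive real root. Subtracting $n\delta+\alpha$ changes the degree by $6n+3(\alpha,\theta)+\sum_i(\alpha,\gamma_i)$. This number is non-negative, and it is zero only for the roots $\alpha_0$, $\beta$ and $\alpha_0+\beta$. As the total change is zero, only these roots occur in the chain. They generate a Weyl group of type $A_2$. The coefficient $m\neq0$ of $\beta$ in $\lambda-\mu$ is therefore one of
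\[
 (\lambda+\hat\rho,\beta)=\tfrac12(7-s-b)\ ,\qquad
 (\lambda+\hat\rho,\alpha_0+\beta)=\tfrac12(7-s+b)\ .\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:list}
Up to permutations of the $a_i$, an irreducible $\Wc$-module with $\Delta\in\frac12\Zb$ has one of the following types:
\[
\begin{array}{ll}
 2\Delta+s\text{ odd}: & (0;1,1,1),\ (\tfrac12;2,2,2),\ (1;1,3,3)\ ,\\[.3em]
 2\Delta+s\text{ even}: & (0;1,1,2),\ (\tfrac12;2,2,3),\ (1;1,3,4),\ (\tfrac32;1,4,4),\ (\tfrac52;3,4,4)\ .
\end{array}
\]
\end{proposition}

\begin{proof}
The values of $b^2+|a|^2$ allowed by Lemma \ref{lem:hw} are
\[
\begin{array}{c|l||c|l||c|l||c|l}
111&3,7,19&123&15,23&114&19&334&59\\
112&7,15&223&21,33&124&25&144&49\\
122&9,13,25&133&23,35&224&33&244&61\\
222&13,21,37&233&31,47&134&35&344&77\\
113&11,15&333&43,63&234&45&444&97
\end{array}
\]
and $\Delta\in\frac12\Zb$ selects the multiples of $7$. This gives the stated types together with $(2;3,3,3)$. The latter is excluded in Appendix \ref{app:333}.
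\end{proof}

We will not need to know which of these types actually occur. Note that a module with weights in $\frac12\Zb$ has finite length, since each of its irreducible subquotients contains a vector of weight at most $\frac52$.

\subsection{Growth of characters}

For a space $M$ graded by conformal weight define
\[
 g(M)=\limsup_{t\to0^+}\ \frac{6t}{\pi^2}\,\log\tr_Me^{-tL_0}\ .
\]
For a polynomial ring with one generator in each positive integer weight the limit exists and equals $1$. For the integrable affine vertex algebra $L_n(\mf k)$ it exists and equals the central charge $n\dim\mf k/(n+h^\vee)$ \cite{KP}.

\begin{proposition}\label{prop:growth}
Every $\Wc$-module $M$ of finite length has $g(M)\le\frac{54}7$.
\end{proposition}

\begin{proof}
We may take $M$ irreducible. The conformal vector $\omega'=\omega+\frac12\partial h_1$ has $L_0'=L_0-\frac12h_1$ and $c'=-18$. By \eqref{eq:parabola} it makes $\Wc$ a $\Zb_{\ge0}$-graded $C_2$-cofinite vertex operator algebra. The irreducible modules are the same for $\omega$ and $\omega'$, because $h_1$ is bounded on $\hat\s$-highest weight vectors.

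No creation mode lowers $L'_0$. The lowest eigenvalue of $L_0'-\frac{c'}{24}$ on the irreducible module of type $(\Delta;a)$ is therefore
\begin{equation}\label{eq:exponent}
 \Delta-\frac{a_1-1}2+\frac34=\frac{b^2+(7-a_1)^2+a_2^2+a_3^2-21}{28}\ \ge\ -\frac9{28}\ .
\end{equation}
The inequality holds since, by Lemma \ref{lem:hw}, the sum of the four squares is even and at least $11$.

By Miyamoto's modular invariance theorem \cite{Mi1}, the character of $M$ with respect to $\omega'$, evaluated at $-1/\tau$, is a finite sum of terms $\tau^jq^rf(q)$. Here $q=e^{2\pi i\tau}$, $f$ is a convergent power series and $r$ is one of the exponents \eqref{eq:exponent}. The growth of $M$ with respect to $L'_0$ is thus at most $24\cdot\frac9{28}=\frac{54}7$. Finally, the spectrum of $h_1$ on each $L_0$-eigenspace is symmetric, so that $\tr e^{-tL_0}\le\tr e^{-tL_0'}$.
\end{proof}

\section{Fields of weight at most one in an extension}\label{sec:low}

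On any $\frac12\Zb$-graded conformal extension of $\Wc$ the operator
\begin{equation}\label{eq:zeta}
 \zeta=\exp\!\big(2\pi iL_0+\pi i(h_1+h_2+h_3)_{(0)}\big)
\end{equation}
is an automorphism with $\zeta^2=1$. It is the identity on $\Wc$, and it acts on a composition factor of type $(\Delta;a)$ by $(-1)^{2\Delta+s-3}$.

In this section and in Section \ref{sec:charge}, $U$ is a simple $\frac12\Zb$-graded conformal extension of $\Wc$ on which $\zeta=1$. Its composition factors are then in the first line of Proposition \ref{prop:list}. Hence $U$ has no negative weights, $\s$ acts trivially on $U_0$, and $U_{1/2}$ is a sum of copies of $F$. The three kinds of factors contribute to $U_1$, respectively, a copy of $\s$, a quotient of $F\otimes F$, and a module $\s_i\otimes\s_j$ with $i\ne j$. In particular,
\begin{equation}\label{eq:short}
 \text{the eigenvalues of each $h_i$ on $U_1$ lie in $\{0,\pm2\}$.}
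\end{equation}

\subsection{Weights zero and one half}

With the $(-1)$-product, $U_0$ is a finite-dimensional commutative associative algebra. Fix an algebra homomorphism $\eps:U_0\to\Cb$ and let $\mf m$ be its kernel. For $y\in U_1$ the mode $y_{(0)}$ is a derivation of $U_0$, so its image is contained in the nilradical. Thus
\begin{equation}\label{eq:der}
 \eps(y_{(0)}u)=0\qquad(y\in U_1,\ u\in U_0)\ .
\end{equation}

\begin{lemma}\label{lem:half}
$\eps(\phi'_{(0)}\phi)=0$ for all $\phi,\phi'\in U_{1/2}$.
\end{lemma}

\begin{proof}
We may take $\phi$ to be an $\mf h$-weight vector. Its weight is non-zero, so $\phi_{(-1)}^N\one=0$ for large $N$ by \eqref{eq:parabola}. Thus $\phi$ is nilpotent in the Poisson algebra $U/C_2(U)$. In characteristic zero derivations preserve the nilradical, and so the bracket $\phi'_{(0)}\phi$ is nilpotent as well. It lies in the weight zero part of $U/C_2(U)$, which is $U_0$.
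\end{proof}

\subsection{The Lie algebra of currents}

The modes of $U_0\oplus U_1$ and the $L_n$ with $n\ge-1$ span a graded Lie algebra $\mf L$. The $\mf L$-module generated by $\one$ is the vertex subalgebra generated by $U_0\oplus U_1$, and the $\mf L$-module $I$ generated by $\mf m$ is an ideal in it. The weight-lowering part of $\mf L$ annihilates $\mf m$, and the weight-preserving part preserves $\mf m$ by \eqref{eq:der}. The PBW theorem gives $I_0=\mf m$.

Let $B$ be the quotient of this subalgebra by $I$. It has $B_0=\Cb\one$, it carries an action of the $L_n$ with $n\ge-1$, and it is generated by the Lie algebra $\mf a=B_1$. The modes of $\mf a$ satisfy the affine commutation relations for the invariant symmetric form
\[
 (y,y')=\eps(y_{(1)}y')\ .
\]
The linear form
\[
 \ell(y)=\eps(L_1y)
\]
on $\mf a$ measures the background charge. It vanishes on $[\mf a,\mf a]$, since $[L_1,y_{(0)}]=(L_1y)_{(0)}=0$ on $B$. From Proposition \ref{prop:growth} we have $g(B)\le\frac{54}7$, and \eqref{eq:parabola} gives
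\begin{equation}\label{eq:nil}
 y_{(-1)}^N\one=0\text{ for large $N$, whenever $y\in\mf a$ has non-zero $\mf h$-weight.}
\end{equation}

Choose a Levi subalgebra of $\mf a$ containing $\s$. Let $\mf l=\bigoplus_j\mf k_j$ be the sum of those of its simple ideals onto which $\s$ projects non-trivially. Each $\mf k_j$ has a long root vector of non-zero $\mf h$-weight. By \eqref{eq:nil} it generates an integrable affine vertex algebra $L_{n_j}(\mf k_j)$, where $n_j\in\Zb_{>0}$. Write $c(\mf l)$ for the sum of the central charges of these algebras.

\begin{lemma}\label{lem:budget}
We have $c(\mf l)\le\frac{54}7$. If $\ell\ne0$, then $c(\mf l)\le\frac{47}7$.
\end{lemma}

\begin{proof}
The first bound follows from $g(B)\le\frac{54}7$. If $\ell\neq0$, complete reducibility provides $p\in\mf a$ with $[\mf l,p]=0$ and $\ell(p)=1$. Then also $(\mf l,p)=0$, so that the subalgebra $P$ generated by $p$ commutes with $\bigotimes_jL_{n_j}(\mf k_j)$. As the latter is simple, their tensor product embeds in $B$. It remains to show that $P$ is the full polynomial ring in the variables $p_m=p_{(-m)}$, $m\ge1$.

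For $(p,p)\ne0$ this is the irreducibility of the Fock space. For $(p,p)=0$ the relations among the $p_m$ form a proper graded ideal. It is stable under the $L_n$ with $n\ge1$, which act as
\[
 \binom{n+1}2\frac{\partial}{\partial p_n}+\sum_{m>n}m\,p_{m-n}\frac\partial{\partial p_m}\ .
\]
Take a non-zero relation of least weight and let $n$ be the largest index occurring in it. Applying $L_n$ gives a non-zero relation of smaller weight, a contradiction.
\end{proof}

Let $\mf b$ be the quotient of $\mf a$ by the kernel of $(-,-)$. Since the $n_j$ are non-zero, $\mf l$ embeds in $\mf b$.

\begin{lemma}\label{lem:radical}
As an $\s$-module, $\mf b$ is the direct sum of $\mf l$ and a trivial module.
\end{lemma}

\begin{proof}
Let $\mf r$ be the solvable radical of $\mf b$. We must show that $\s$ acts trivially on $\mf r$. It is enough to do so for the nilpotent ideal $\mf n=[\mf b,\mf r]$. Suppose this fails, and let $\mf n^k$ be the last term of the lower central series of $\mf n$ which contains a vector $e$ of non-zero $\mf h$-weight. Choose $f\in\mf b$ of opposite weight with $(f,e)=1$. The element $[[f,e],e]$ lies in $\mf n^{k+1}$ and has the weight of $e$, so it is zero.

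By the PBW argument used above, the kernel of $(-,-)$ generates a proper ideal of $B$. In the quotient by this ideal,
\[
 f_{(1)}e_{(-1)}^N\one=N\,e_{(-1)}^{N-1}\one\ .
\]
Hence $e_{(-1)}^N\one\neq0$ for all $N$, contradicting \eqref{eq:nil}.
\end{proof}

\subsection{Semisimple currents}

Call an $\mf{sl}_2$-subalgebra of a simple Lie algebra \emph{short} if its coroot has only the eigenvalues $0,\pm2$ in the adjoint representation. Short subalgebras correspond to simple Jordan algebras \cite{Ti}, and the classification of the latter gives the list
\begin{equation}\label{eq:table}
\begin{array}{l|ccccc}
\text{Lie algebra}&\mf{sp}_{2d}&\mf{sl}_{2d}&\mf{so}_{4d}&\mf{so}_n&E_7\\\hline
\text{Dynkin index}&d&d&d&2&3\\
\text{centraliser}&\mf{so}_d&\mf{sl}_d&\mf{sp}_{2d}&\mf{so}_{n-3}&F_4
\end{array}
\end{equation}
Index one occurs only for $\mf{sl}_2$ itself. Index three occurs for $\mf{sp}_6$, $\mf{sl}_6$, $\mf{so}_{12}$ and $E_7$, whose central charges at level one are $\frac{21}5$, $5$, $6$ and $7$. Note that $\mf{sl}_3$ and $F_4$ have no short subalgebra, and that the centraliser $\mf{so}_3\subset\mf{sp}_6$ is not short.

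We say that $\s_i$ \emph{meets} $\mf k_j$ if its projection to $\mf k_j$ is non-zero. By \eqref{eq:short} the image is then short. Let $d_{ij}$ be the Dynkin index of the projection, so that
\begin{equation}\label{eq:levels}
 \sum_jn_jd_{ij}=3\qquad(i=1,2,3)\ .
\end{equation}

\begin{lemma}\label{lem:levi}
\begin{enumerate}
\item[(a)] If two of the $\s_i$ meet the same simple ideal of $\mf l$, then each of these two also meets a second one.
\item[(b)] If $\ell\neq0$, then no simple ideal of $\mf l$ is met by two of the $\s_i$, and at least one $\s_i$ is an ideal of $\mf l$.
\end{enumerate}
\end{lemma}

\begin{proof}
The projections of the $\s_i$ generate commuting copies of $L_{n_jd_{ij}}(\mf{sl}_2)$ inside $L_{n_j}(\mf k_j)$. Comparing growth shows that the sum of their central charges is a lower bound for that of $L_{n_j}(\mf k_j)$. At levels $1,2,3$ the central charge of $\mf{sl}_2$ is $1,\frac32,\frac95$. So $\s_i$ contributes $\frac95$ to the resulting lower bound for $c(\mf l)$ if it meets one simple ideal, and at least $\frac52$ otherwise.

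\smallskip\noindent
(a) Suppose that $\s_1$ and $\s_2$ meet $\mf k=\mf k_j$. Then $\mf k\not\cong\mf{sl}_2$, so both indices are at least two and $n_j=1$. By \eqref{eq:levels} it is enough to exclude index three, say for $\s_1$. In that case the image of $\s_2$ is short and lies in the centraliser of the image of $\s_1$. By the remarks after \eqref{eq:table} this forces $\mf k=\mf{so}_{12}$, with centraliser $\mf{sp}_6$. The image of $\s_3$ lies in the centraliser of $\s_2$ in this $\mf{sp}_6$, which is not short. Thus $\s_3$ does not meet $\mf k$, and
\[
 c(\mf l)\ \ge\ 6+\tfrac95\ =\ \tfrac{39}5\ >\ \tfrac{54}7\ ,
\]
in contradiction to Lemma \ref{lem:budget}.

\smallskip\noindent
(b) If two of the $\s_i$ met the same ideal, then (a) would give $c(\mf l)\ge\frac52+\frac52+\frac95=\frac{34}5>\frac{47}7$. Hence $\mf l=\mf l_1\oplus\mf l_2\oplus\mf l_3$, where $\mf l_i$ is the sum of the ideals met by $\s_i$. If $\mf l_i\neq\s_i$, then either $\mf l_i$ is not simple, or it contains $\s_i$ with index three. In both cases its central charge is at least $\frac52$. As $\frac{15}2>\frac{47}7$, this cannot happen for all three $i$.
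\end{proof}

\section{Maximality}\label{sec:max}

\subsection{Absence of a background charge}\label{sec:charge}

\begin{proposition}\label{prop:charge}
The linear form $\ell$ is zero.
\end{proposition}

\begin{proof}
Suppose that $\ell\ne0$.

\medskip\noindent
\emph{Fields of weight $\frac12$.} Choose an $\s$-invariant $p\in U_1$ with $\eps(L_1p)\neq0$. The map $\s\to U_0$, $y\mapsto y_{(1)}p$, is $\s$-equivariant and hence zero. So $p$ is annihilated by $a_{(n)}$ for all $a\in\Ac$ and $n\ge0$. From \eqref{eq:GG} we get
\[
 [G^u_{(1)},G^v_{(1)}]\,p=\big((G^u_{(0)}G^v)_{(2)}+(G^u_{(1)}G^v)_{(1)}\big)p=\kappa\langle u,v\rangle L_1p\ .
\]
The invariant pairing $(u,\phi)\mapsto\eps(G^u_{(1)}\phi)$ of $F$ with $U_{1/2}$ is therefore non-zero. Thus there is an $\s$-module map $F\to U_{1/2}$, $v\mapsto\Phi^v$, such that
\[
 \eps(G^u_{(1)}\Phi^v)=\langle u,v\rangle\ .
\]

\noindent
\emph{New currents.} Define $X^{uv}=G^u_{(0)}\Phi^v\in U_1$. We claim that
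\begin{equation}\label{eq:moment}
 (y,X^{uv})=-\eps\big(G^u_{(1)}y_{(0)}\Phi^v\big)\qquad\text{for all }y\in U_1\ .
\end{equation}
The vector $y_{(1)}\Phi^v$ has weight $-\frac12$ and so vanishes. Applying the derivation $G^u_{(0)}$ to it gives $y_{(1)}X^{uv}=-(G^u_{(0)}y)_{(1)}\Phi^v$. On the other hand,
\[
 G^u_{(1)}y_{(0)}\Phi^v=y_{(0)}G^u_{(1)}\Phi^v+(G^u_{(0)}y)_{(1)}\Phi^v+(G^u_{(1)}y)_{(0)}\Phi^v\ .
\]
By \eqref{eq:der} and Lemma \ref{lem:half}, $\eps$ annihilates the first and the third term on the right. This proves \eqref{eq:moment}.

\medskip\noindent
\emph{Symmetry of the Gram matrix.} Put $m=\Phi^v_{(0)}\Phi^w\in U_0$. Using $X^{uv}_{(0)}=[G^u_{(0)},\Phi^v_{(0)}]$, skew-symmetry and the absence of negative weights, we find
\[
 X^{uv}_{(0)}\Phi^w=G^u_{(0)}m-\Phi^v_{(0)}X^{uw}=G^u_{(0)}m+X^{uw}_{(0)}\Phi^v\ .
\]
For $x\in F$, the vector $m$ is annihilated by $G^x_{(1)}$. It is also annihilated by the non-negative modes of $\Ac$. Hence
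\[
 G^x_{(1)}G^u_{(0)}m=\big((G^x_{(0)}G^u)_{(1)}+(G^x_{(1)}G^u)_{(0)}\big)m=\kappa\langle x,u\rangle L_0m=0\ .
\]
Together with \eqref{eq:moment} this gives
\begin{equation}\label{eq:gram}
 (X^{uv},X^{xw})=(X^{uw},X^{xv})\qquad\text{for all }u,v,w,x\in F\ .
\end{equation}

\noindent
\emph{Contradiction.} Regard $X$ as an $\s$-module map $F\otimes F\to\mf b$. The source is the direct sum of the modules $\bigotimes_{i\in S}\s_i$ over all $S\subset\{1,2,3\}$. By Lemmas \ref{lem:radical} and \ref{lem:levi}\,(b), $X$ vanishes on the summands with $|S|\ge2$. Let $P_i$ be the endomorphism of $F\otimes F$ which exchanges the two $i$-th factors $\Cb^2$, so that $P_i-\frac12$ is the split Casimir operator of $\s_i$. Then there are constants $t_0,\dots,t_3$ such that
\[
 (X^{uv},X^{xw})=\big\langle u\otimes x\,,\,T(v\otimes w)\big\rangle\ ,\qquad
 T=t_0+\sum_{i=1}^3t_i\,(P_i-\tfrac12)\ .
\]
For $i\ge1$ we have $t_i=0$ if and only if $(-,-)$ vanishes on the image under $X$ of the summand $\s_i$.

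Equation \eqref{eq:gram} says that $T$ is zero on the subspace where $P_1P_2P_3=-1$. Comparing its eigenvalues for $(P_1,P_2,P_3)=(-1,1,1)$ and $(-1,-1,-1)$ gives $t_2+t_3=0$. In the same way $t_1+t_3=t_1+t_2=0$. Hence $t_1=t_2=t_3=0$.

By Lemma \ref{lem:levi}\,(b) we can choose $i$ such that $\s_i$ is an ideal of $\mf l$. It is then the only copy of its adjoint module in $\mf b$. For $y\in\s_i$, equation \eqref{eq:moment} reads $(y,X^{uv})=-\langle u,y.v\rangle$, which is not identically zero. So $X$ maps the summand $\s_i$ of $F\otimes F$ onto $\s_i\subset\mf b$. There the form has level three, and therefore $t_i\ne0$.
\end{proof}

\subsection{Extensions of $\Wc$}

We need the following version of Li's criterion for invariant forms \cite{Li1}.

\begin{lemma}\label{lem:pair}
Let $U$ be a simple $\frac12\Zb_{\ge0}$-graded vertex operator algebra and let $\eps\ne0$ be a linear form on $U_0$ with $\eps(L_1U_1)=0$. If $0\ne v\in U_d$ and $L_1v=0$, then $\eps(u_{(2d-1)}v)\ne0$ for some $u\in U_d$.
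\end{lemma}

\begin{proof}
For $u\in U_n$ with $n+d\in\Zb$ put $\psi(u)=\eps(u_{(n+d-1)}v)$. By simplicity $\psi\neq0$. We have
\[
 0=\eps\big(L_1u_{(n+d-2)}v\big)=(n-d)\,\psi(u)+\psi(L_1u)\ .
\]
So the least $n$ for which $\psi$ is non-zero on $U_n$ is $n=d$.
\end{proof}

\begin{theorem}\label{thm:W}
Every simple $\frac12\Zb$-graded conformal extension $U$ of $\Wc$ equals $\Wc$.
\end{theorem}

\begin{proof}
Assume first that $\zeta=1$ on $U$. By Proposition \ref{prop:charge} we can apply Lemma \ref{lem:pair} to the homomorphism $\eps$ of Section \ref{sec:low}. For $d=0$ it gives $\mf m=0$, that is, $U_0=\Cb\one$. For $d=\frac12$, together with Lemma \ref{lem:half}, it gives $U_{1/2}=0$. Since now $L_1U_1=0$, the case $d=1$ shows that $U_1=\mf a=\mf b$.

Thus $\Wc$ occurs once as a composition factor of $U$, and all other factors are of type $(1;1,3,3)$ up to permutation. In particular, the adjoint module of each $\s_i$ occurs once in $U_1$, so each $\s_i$ meets only one simple ideal of $\mf l$. By Lemma \ref{lem:levi}\,(a) these three ideals are distinct. Lemma \ref{lem:radical} then shows that $U_1$ has no summand $\s_i\otimes\s_j$ with $i\neq j$. Hence there are no other composition factors, and $U=\Wc$.

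In general, decompose $U=U^+\oplus U^-$ with respect to $\zeta$. The algebra $U^+$ is simple and so equals $\Wc$. Suppose that $U^-\ne0$. It is then an irreducible $\Wc$-module, of some type $(\Delta;a)$ in the second line of Proposition \ref{prop:list}. Extend $\eps$ by zero to $U_0^-$. By Lemma \ref{lem:pair}, the $\s$-invariant form $\eps(u_{(2\Delta-1)}v)$ on the lowest weight space of $U^-$ is non-zero. By skew-symmetry it changes by $(-1)^{2\Delta}$ when $u$ and $v$ are exchanged. But this space is the irreducible $\s$-module $\Cb^{a_1}\otimes\Cb^{a_2}\otimes\Cb^{a_3}$, whose invariant form has symmetry $(-1)^{s-3}$. The two signs differ because $2\Delta+s$ is even.
\end{proof}

\subsection{Extensions of the even part}

Write $\Wc=\Vc\oplus J$, where $J$ is the part of non-integer weight. The parity automorphism of $\Wc$ is $\pi=\exp(\pi i\,(h_1)_{(0)})$. By Lemma \ref{lem:C2} the following results apply.
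\begin{itemize}
\item The grading-restricted generalised $\Vc$-modules form a braided tensor category with product $\boxtimes$ and twist $e^{2\pi iL_0}$ \cite{Hu}.
\item The $\frac12\Zb$-graded conformal extensions of $\Vc$ are the non-zero commutative algebras in this category whose twist squares to the identity \cite{CKM}.
\item $J\boxtimes J\cong\Vc$ \cite{Mc1}.
\item If the double braiding of $J$ with $M$ is $-1$, then $\Wc\boxtimes M$ is a parity-twisted $\Wc$-module \cite{Mc2}.
\end{itemize}

\begin{theorem}\label{thm:V}
Every simple $\Zb$-graded conformal extension $U$ of $\Vc$ equals $\Vc$.
\end{theorem}

\begin{proof}
Since $J\boxtimes J\cong\Vc$, the $\Vc$-module $U$ is the direct sum of two submodules on which the double braiding with $J$ is $+1$ and $-1$. Let $M$ be the second one. By the balancing relation, the twisted module $\Wc\boxtimes M$ has integer weights. Spectral flow by $\frac12h_1$ \cite{Li2} turns it into an untwisted weak module, on which the conformal weight is given by
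\[
 L_0+\tfrac12(h_1)_{(0)}+\tfrac34\ .
\]
The estimate \eqref{eq:parabola}, which only uses $\Ac$, shows that this is a module in our sense. Its weights lie in $\frac14+\frac12\Zb$, which is disjoint from $\frac1{14}\Zb$. By Lemma \ref{lem:hw}, $M=0$.

The double braiding of $\Wc$ with $U$ is thus trivial, and $\Wc\boxtimes U=U\oplus(J\boxtimes U)$ is a commutative algebra. It is a $\frac12\Zb$-graded conformal extension of $\Wc$ with integer-weight part $U$. A proper ideal is graded and meets $U$ trivially, so it lies in $J\boxtimes U$ and is annihilated by all modes of the $G^u$. By the last relation in \eqref{eq:GG} it is zero. Hence $\Wc\boxtimes U$ is simple, and Theorem \ref{thm:W} gives $U=\Vc$.
\end{proof}

This proves part (ii) of Theorem \ref{thm:main}.

\section{Application to rational extensions}\label{sec:rat}

\subsection{The vacuum character}

For a $\Vc$-module $M$ write $\chi_M(\tau)=\tr_Mq^{L_0}$. Recall that the central charge is zero.

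\begin{proposition}\label{prop:log}
We have $\chi_\Vc(-1/\tau)=A(\tau)+\tau A'(\tau)$, where $A$ and $A'$ are Laurent series in a root of $q$, and $A'\ne0$.
\end{proposition}

\begin{proof}
Let $W$ and $Q$ be the Weyl group and the root lattice of $\mf{so}_8$. The weight $s_0\cdot\Lambda_0$ has $a=(1,1,1)$ and $b=-2$, so that $\Wc=H(L(s_0\cdot\Lambda_0))$. The character formula of Bezrukavnikov, Kac and Krylov \cite{BKK}, specialised to the element $s_0$ of the subregular cell, reads
\[
 \ch L(s_0\cdot\Lambda_0)=-\sum_{u\in W,\ \gamma\in Q}\sgn(u)\,\frac{|\gamma|^2}2\,\ch M(t_\gamma u\cdot\Lambda_0)\ .
\]
Insert this in \eqref{eq:numerator}. The term $(u,\gamma)$ has $x=u\rho+7\gamma$. The involution $(u,\gamma)\mapsto(s_\theta u,s_\theta\gamma+\theta)$ fixes $a$ and changes the sign of $b$. Averaging over it replaces the coefficient $-\frac12|\gamma|^2$ by
\[
 \tfrac12\big(1-(\gamma,\theta)\big)=\tfrac1{14}\big((u\rho,\theta)+b\big)\ .
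\]
In the limit $z_i\to1$ we obtain
\[
 \chi_\Wc(\tau)=\frac{\Theta_0(\tau)+\Theta_1(\tau)}{112\,\eta(\tau)^2\,\eta(\tau/2)^8}\ ,
\]
where
\begin{align*}
 \Theta_0&=\sum_{u,\gamma}\sgn(u)\,(u\rho,\theta)\,a_1a_2a_3\,q^{(b^2+|a|^2)/28}\ ,\\
 \Theta_1&=\sum_{u,\gamma}\sgn(u)\,b\,a_1a_2a_3\,q^{(b^2+|a|^2)/28}\ .
\end{align*}
For fixed $u$ these are theta series of a coset of a rank four lattice, with harmonic coefficients of degree three and four. So $\Theta_0$ and $\Theta_1$ are modular forms of weight $5$ and $6$ for a subgroup of finite index in $SL_2(\Zb)$. The denominator has weight $5$.

All terms have $\Delta\in\frac12\Zb$, so that $b^2+|a|^2\ge7$. Since $x\in Q$, the $a_i$ have equal parity. Equality therefore holds precisely at the sixteen points $b=\pm2$, $a_i=\pm1$, which form the orbit of $\rho$ under the reflections in $\alpha_0,\gamma_1,\gamma_2,\gamma_3$. This gives $\Theta_1=32\,q^{1/4}+\cdots$.

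It follows that $\chi_\Vc(\tau)=\frac12\big(\chi_\Wc(\tau)+\chi_\Wc(\tau+1)\big)$ is the sum of two weakly holomorphic modular forms for a subgroup of finite index, of weight $0$ and $1$. The second has constant term $\frac27$ and so is non-zero.
\end{proof}

\subsection{Tensor products with rational theories}

For a rational $C_2$-cofinite vertex operator algebra with irreducible modules $M^i$, the trace functions $Z_{M^i}(v,\tau)=\tr_{M^i}o(v)q^{L_0-c/24}$ satisfy
\[
 Z_{M^i}(v,-1/\tau)=\tau^k\sum_jS_{ij}\,Z_{M^j}(v,\tau)
\]
for $v$ of square-bracket weight $k$, where $S$ is an invertible constant matrix \cite{Zhu,DLM}. For large $\operatorname{Im}\tau$ the linear forms $Z_{M^i}(-,\tau)$ are linearly independent, as one sees by evaluating them on lifts of the central idempotents of Zhu's algebra. We apply the usual argument for branching functions, cf.\ \cite{KP,Mc3}.

\begin{proof}[Proof of Theorem \ref{thm:main}\,(i) and (iii)]
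Suppose that $U$ is a rational $C_2$-cofinite conformal extension of $\Vc\otimes R$. Passing to a direct summand, we may assume that $U$ is simple. Let $R^0=R,R^1,\dots$ be the irreducible $R$-modules. Each irreducible $U$-module decomposes as
\[
 M=\bigoplus_jC_j^M\otimes R^j\ ,\qquad C_j^M=\operatorname{Hom}_R(R^j,M)\ ,
\]
and the $C_j^M$ are $\Vc$-modules. In particular, $C=C_0^U$ is the commutant of $R$ in $U$, and it is a conformal extension of $\Vc$.

Let $0\ne v\in C$. By skew-symmetry, $u\mapsto u_{(n)}v$ preserves the $R$-isotypic components of $U$. As the vectors $u_{(n)}v$ span $U$, those with $u\in C\otimes R$ span $C\otimes R$. Hence $v$ generates $C$ as a $C$-module, and $C$ is simple. Theorem \ref{thm:V} gives $C=\Vc$.

For $r\in R$ we have $Z_M(r,\tau)=\sum_j\chi_{C^M_j}(\tau)\,Z_{R^j}(r,\tau)$. Take $M=U$, transform both sides, and compare the coefficients of $Z_{R^j}(-,\tau)$. The result is
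\[
 \sum_iS^R_{ij}\,\chi_{C_i^U}(-1/\tau)=\sum_MS^U_{UM}\,\chi_{C_j^M}(\tau)\ .
\]
Since $S^R$ is invertible, $\chi_\Vc(-1/\tau)$ is a finite sum of series in $q^h\Cb[[q]]$ for various $h$. This contradicts Proposition \ref{prop:log} and proves (iii).

The case $R=\Cb$, $U=\Vc$ shows that $\Vc$ is not rational, which completes the proof of (i).
\end{proof}

\appendix

\section{Proofs omitted in Section \ref{sec:rep}}

\subsection{Proof of Lemma \ref{lem:C2}}\label{app:C2}

Let $\mathcal F_d\subset\Wc$ be the span of the normally ordered monomials in the generators and their derivatives for which the weights of the underived generators add up to at most $d$. The associated graded $\operatorname{gr}\Wc$ is a commutative algebra with derivation $\partial$. The weight $m$ part of $C_2(\Wc)$ lies in $\mathcal F_{m-1}$. Since $\Wc$ is $C_2$-cofinite, only finitely many monomials without derivatives are non-zero in $\operatorname{gr}\Wc$.

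Let $E\subset\operatorname{gr}\Wc$ be spanned by the monomials with an even number of $G$-factors. The associated graded of $\Vc/C_2(\Vc)$ is a quotient of $E/(E\,\partial E)$. In the latter, a monomial vanishes if it contains a derivative of a current or of $\omega$. If $g_1,g_2,g_3$ are $G$-factors, possibly with derivatives, then
\[
 2(\partial g_1)g_2g_3=\partial(g_1g_2)\,g_3+\partial(g_1g_3)\,g_2-\partial(g_2g_3)\,g_1\ .
\]
So a monomial with more than two $G$-factors vanishes as soon as it contains any derivative. Thus $\Vc/C_2(\Vc)$ is spanned by finitely many elements and their products with the classes of the vectors $G^u_{(-i)}G^v_{(-j)}\one$. It remains to show that these classes vanish for large $i+j$.

Let $\psi$ be a linear form on $\Vc$ which is supported in weight $m$ and vanishes on $C_2(\Vc)$. Then
\[
 K(z_1,\dots,z_4)=\prod_{i<j}(z_i-z_j)^3\cdot\psi\big(G^{u_1}(z_1)\cdots G^{u_4}(z_4)\one\big)
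\]
is a homogeneous polynomial of degree $m+12$. For $y,y'\in\Vc$ the series $\psi(Y(y,z)y')$ contains no positive powers of $z$. By associativity, the correlation function therefore stays bounded when two of the four points are translated to infinity together. Hence $K$ has degree at most $12$ in each of these six directions. The directions span $\Cb^4$, so $\deg K\le48$, and $K=0$ for $m>36$. Since $G^{u_3}_{(2)}G^{u_4}=\kappa'\langle u_3,u_4\rangle\one$, for such $m$ the form $\psi$ vanishes on all $G^{u_1}_{(-i)}G^{u_2}_{(-j)}\one$. \qed

\subsection{Exclusion of the type $(2;3,3,3)$}\label{app:333}

Suppose that $M$ is an irreducible $\Wc$-module of this type, and write
\[
 N=D\cdot\tr_Mq^{L_0}z^h=\sum_{t,a}c(t;a)\,q^tz^a\ .
\]
The coefficients have four properties.
\begin{enumerate}
\item $c(t;a)=0$ for $t<2$, and $c(2;3,3,-3)=-1$. Indeed, $N$ begins with $q^2\prod_i(z_i^3-z_i^{-3})$.
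\item $c(t;a)=0$ unless $28t+7-|a|^2$ is the square of an integer. This holds because all weights $\mu$ in \eqref{eq:numerator} are integral, by Lemma \ref{lem:hw}.
\item $c$ changes sign under $a_i\mapsto-a_i$ and under $(t,a_i)\mapsto(t+7-a_i,14-a_i)$. To see this, note that the character is invariant under the affine Weyl group of $\s_i$ at level $3$. Up to a power of $\prod_n(1-q^n)$, the series $D$ is the product of the affine denominator of $\s$ and of four series $\sum_n(-1)^nq^{n^2/2}z^{n\sigma}$, one for each pair $\pm\sigma$. The denominator is anti-invariant at level $2$, and the product of the four series is invariant at level $2$.
\item For each $(t,a)$ and each $\sigma\in\{\pm1\}^3$ one has $\sum_{m\in\Zb}c(t+\frac m2;a+m\sigma)=0$. Indeed, $N=(1-q^{1/2}z^\sigma)N'$, where $N'$ is obtained by omitting one factor from $D$. By \eqref{eq:parabola} and the form of $D$, the $q$-degree of a monomial in $N'$ grows at least quadratically with its $z$-degree. So $N'$ has finitely many terms on each such line, and the sum telescopes.
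\end{enumerate}

Apply property 4 to the line through $(\frac12;2,2,2)$ with $\sigma=(1,1,-1)$. Along this line $28t+7-|a|^2=9+10m-3m^2$, which is a square only for $m=0,1,4$. The first two points have $t<2$. Hence $c(\frac52;6,6,-2)=0$, and property 3 gives $c(\frac92;8,8,2)=0$.

Now take the line through $(2;3,3,-3)$ with $\sigma=(1,1,1)$. Here $28t+7-|a|^2=36+8m-3m^2$, which is a square only for $m=-1,0,5$. The first point has $t<2$ and the last one is $(\frac92;8,8,2)$. Hence $c(2;3,3,-3)=0$, in contradiction to property 1. \qed

\end{document}
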